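\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newenvironment{rem}{\begin{rema}}{\hfill $\triangle$\end{rema}}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Com}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large\bf CURVE SEMISTABLE HIGGS BUNDLES ON K3 SURFACES:\\[5pt] AN ELEMENTARY PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip
{\small
\begin{quote}{\sc Abstract.}
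Bruzzo, Lanza and Lo Giudice proved that a curve semistable Higgs bundle on a projective K3 surface has zero discriminant. We give a short algebraic proof, based on one comparison of slopes, Kleiman's inequality for nef divisors and the Riemann-Roch formula. It shows directly that the Higgs field vanishes and that the bundle is a sum of copies of a line bundle.
\end{quote}}

\bigskip
\section{Introduction}

In \cite{Nak,BHR} it was proved that a rank $r$ vector bundle $E$ on a smooth complex projective variety $X$, whose pullbacks to smooth projective curves are all semistable, has zero discriminant
$$\Delta(E)=c_2(E)-\frac{r-1}{2r}\,c_1(E)^2\in H^4(X,\Q).$$
Bundles and Higgs bundles with this pullback property are called \emph{curve semistable}. Bruzzo and Gra\~na Otero conjectured that $\Delta(E)$ also vanishes for curve semistable Higgs bundles \cite{BG}. This is true on varieties with nef tangent bundle \cite{BLG}, in rank two \cite{BGH}, and in rank three for nilpotent Higgs fields \cite{BG26}, while Huang has found a counterexample of rank four on a surface of general type \cite{Hu}. The case of K3 surfaces is the main result of Bruzzo, Lanza and Lo Giudice, who also formulate it for \emph{Higgs numerically flat} (H-nflat) Higgs bundles.

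\begin{thm}\label{main} \cite[Theorem 6.4]{BLL}
Let $(E,\phi)$ be a Higgs bundle on a complex projective K3 surface.
\begin{enumerate}
\item If $(E,\phi)$ is curve semistable, then $\Delta(E)=0$.
\item If $(E,\phi)$ is H-nflat, then $c_i(E)=0$ for all $i>0$.
\end{enumerate}
\end{thm}

We know of two earlier proofs. The one in \cite{BLL} uses Yang-Mills-Higgs metrics on torsion-free sheaves to show that $\phi$ is nilpotent. It then argues by induction on the rank, using that kernels and cokernels of morphisms of H-nflat bundles are H-nflat \cite{BBG}. The one by Bruzzo and Capasso \cite{BC}, which covers simply connected Calabi-Yau varieties of every dimension, constructs a Jordan-H\"older filtration with locally free H-nflat quotients. Both proofs rest on the vanishing theorem for polystable Higgs bundles of \cite{BBGL}, and so on Yau's Ricci-flat metric and on Simpson's existence theorem \cite{S88}. Both also use the semistability of tensor products \cite{S92} and the vanishing of the Chern classes of numerically flat bundles \cite{DPS}.

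The proof given here needs none of these results. It involves no filtration and no induction, and it assumes neither the stability of $T_X$ nor the case $\phi=0$. We regard the Higgs field as a morphism $T_X\to\End(E)$ and study its image. In section \ref{sec:comm} we show that a saturated sheaf of endomorphisms commuting with $\phi$ has nef dual, and this one lemma is then applied twice. In section \ref{sec:van} it is applied to the saturation of the image of $T_X$, and gives $\phi=0$. After that every endomorphism commutes with $\phi$, so in section \ref{sec:conj} it can be applied to the whole of $\End(E)$, and gives $\Delta(E)=0$.

The ingredients have precedents. The seminegativity of the image of $T_X$ in $\End(E)$ is a familiar principle for variations of Hodge structure, where it comes from the curvature of the Hodge metric; see Zuo \cite{Zuo}. Testing the top power of a nef tautological class is a standard way to bound $\Delta(E)$; see \cite{BGH} and \cite[\S 2]{BG26}. That nonzero sections of the dual of a nef bundle have no zeros is in \cite{CP,DPS}, and a Higgs version is used in \cite{BC}. Lastly, $c_2(X)=24$ already appears as an obstruction to curve semistability in \cite[\S 5]{BLL}, for rank three and Picard number one.

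\smallskip
We end the introduction by fixing terminology and listing the textbook facts we use. Varieties are defined over $\Com$. In the expression $f\colon C\to X$, the source is always a smooth connected projective curve, and $\mu=\deg/\rk$ is the slope on $C$. A \emph{Higgs bundle} $(E,\phi)$ consists of a vector bundle $E$ of rank $r\ge1$ and a morphism $\phi\colon E\to E\otimes\Omega^1_X$ with $\phi\wedge\phi=0$. Contraction with local vector fields gives a morphism to the sheaf of endomorphisms,
$$\theta\colon T_X\to\End(E),\qquad t\mapsto\phi_t,$$
and $\phi\wedge\phi=0$ means that the $\phi_t$ commute with one another.

\begin{defin}\label{weak}
Given $f\colon C\to X$, a subsheaf of $f^*E$ is \emph{invariant} if it is preserved by $f^*(\phi_t)$ for every local vector field $t$ on $X$. We call $(E,\phi)$ \emph{weakly curve semistable} if $\mu(F)\le\mu(f^*E)$ for every $f$ and every nonzero invariant subsheaf $F\subset f^*E$.
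\end{defin}

Curve semistability asks for the same inequality for all nonzero subsheaves preserved by the induced field $f^*E\to f^*E\otimes\Omega^1_C$. Invariant subsheaves are among these, so \emph{a curve semistable Higgs bundle is weakly curve semistable}. (The two kinds of subsheaves do differ; see the introduction of \cite{Hu}.) H-nflat bundles are weakly curve semistable too, as we check in section \ref{sec:conj}, so both parts of Theorem \ref{main} are proved together.

Let $X$ be a smooth projective surface, and $V$ a vector bundle of rank $v\geq1$ on it.
\begin{itemize}
\item[(A)] A saturated subsheaf of $V$ is locally free, and is a subbundle outside a finite set \cite[\S II.1.1]{OSS}.
\item[(B)] If $\pi\colon P\to X$ is the bundle of lines in $V$ and $\xi=c_1(\Ol_P(1))$, then $\pi_*\xi^v=-c_1(V)$ and $\pi_*\xi^{v+1}=c_1(V)^2-c_2(V)$ \cite[\S\S 3.1, 3.2]{Fu}.
\item[(C)] (Kleiman) A nef divisor class $\xi$ on a projective variety satisfies $\xi^{\dim Z}\cdot Z\ge0$ for every irreducible subvariety $Z$ \cite[Theorem 1.4.9]{La}.
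\item[(D)] If $X$ is a K3 surface, then $\det T_X\simeq\Ol_X$, $H^0(\Omega^1_X)=0$ and $c_2(X)=24$ \cite[Chapter 1]{Huy}. Serre duality and Riemann-Roch give
\begin{equation}\label{RR}
h^0(V)+h^0(V^\vee)\ \ge\ \chi(V)=2v+\tfrac12c_1(V)^2-c_2(V).
\end{equation}
\end{itemize}

\bigskip
\section{Endomorphisms commuting with the Higgs field}\label{sec:comm}

In this section $X$ is any smooth projective surface, and $H$ is a smooth hyperplane section.

\begin{lemma}\label{key}
Let $(E,\phi)$ be a weakly curve semistable Higgs bundle on $X$, and let $V\subset\End(E)$ be a nonzero saturated subsheaf whose local sections commute with all the $\phi_t$. Then $V$ is locally free, and:
\begin{enumerate}
\item for every $f\colon C\to X$, every invertible subsheaf $L\subset f^*V$ has $\deg L\le0$;
\item $c_1(V)\cdot H\le0$ and $c_2(V)\le c_1(V)^2$;
\item a nonzero global section of $V$ vanishes nowhere; in particular, $h^0(V)\le\rk V$.
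\end{enumerate}
\end{lemma}

\begin{proof}
By (A), $V$ is locally free, and is a subbundle of $\End(E)$ outside a finite set.

(i) If $f$ is constant, $f^*V$ is trivial and the claim is clear. Otherwise $f(C)$ is not contained in that finite set, so $f^*V\to f^*\End(E)$ is injective, and the inclusion of $L$ defines a nonzero morphism
$$a\colon L\otimes f^*E\to f^*E.$$
Denote its kernel by $L\otimes K$, with $K\subset f^*E$, and its image by $I\simeq L\otimes(f^*E/K)$. Since $a$ commutes with all the $f^*(\phi_t)$, both $K$ and $I$ are invariant. Definition \ref{weak}, applied to $K$ (if it is nonzero) and to $I$, gives
$$\deg L+\mu(f^*E)\ \le\ \deg L+\mu(f^*E/K)\ =\ \mu(I)\ \le\ \mu(f^*E).$$

(ii) Take $\pi\colon P\to X$ and $\xi$ as in (B). For every $g\colon C\to P$ we have $g^*\Ol_P(-1)\subset(\pi g)^*V$, so $\xi$ is nef by (i). In view of (B), the two inequalities are (C) for $Z=\pi^{-1}(H)$ and for $Z=P$.

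(iii) Suppose that a section $s$ vanishes at $x$ but not at $y$. Let $f\colon C\to X$ be the normalization of an irreducible curve through $x$ and $y$, and let $p\in f^{-1}(x)$. Then $f^*s$ gives an inclusion $\Ol_C(p)\subset f^*V$, contrary to (i).
\end{proof}

\bigskip
\section{Vanishing of the Higgs field on K3 surfaces}\label{sec:van}

\begin{prop}\label{van}
A weakly curve semistable Higgs bundle $(E,\phi)$ on a projective K3 surface $X$ has $\phi=0$.
\end{prop}

\begin{proof}
Suppose that $\phi\ne0$, and let $V$ be the saturation of the image of $\theta\colon T_X\to\End(E)$. It has rank $1$ or $2$. As $\phi\wedge\phi=0$, the local sections of $V$ commute with the $\phi_t$ on a dense open set, hence everywhere. So Lemma \ref{key} applies to $V$.

Assume $\rk V=1$. The dual of $\theta\colon T_X\to V$ embeds $V^\vee$ into $\Omega^1_X$, so $h^0(V^\vee)=0$. The lemma gives $h^0(V)\le1$ and $c_1(V)^2\ge0$. Then \eqref{RR} yields $1\ge2$, a contradiction.

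Assume $\rk V=2$. The determinant of $\theta\colon T_X\to V$ is a nonzero section of $\det V$, because $\det T_X$ is trivial. Its divisor of zeros has degree $c_1(V)\cdot H\le0$, and so is empty. Therefore $V\simeq T_X$, and the inequality $c_2(V)\le c_1(V)^2$ becomes $24\le0$, again a contradiction.
\end{proof}

\bigskip
\section{The conjecture for K3 and Enriques surfaces}\label{sec:conj}

\begin{thm}\label{structure}
Let $(E,\phi)$ be a weakly curve semistable Higgs bundle of rank $r$ on a projective K3 surface $X$. Then $\phi=0$, $\Delta(E)=0$, and $E\simeq M^{\oplus r}$ for a line bundle $M$.
\end{thm}

\begin{proof}
By Proposition \ref{van} we have $\phi=0$, so Lemma \ref{key} applies to $V=\End(E)$. This bundle is self-dual of rank $r^2$, with $c_1(V)=0$ and $c_2(V)=2r\Delta(E)$. The lemma gives $\Delta(E)\le0$ and $h^0(V)\le r^2$, and then by \eqref{RR}
$$2r^2\ \ge\ 2h^0(V)\ \ge\ 2r^2-2r\Delta(E)\ \ge\ 2r^2.$$
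Hence $\Delta(E)=0$ and $h^0(V)=r^2$.

Evaluation at a point $x$ is injective on $H^0(V)$ by Lemma \ref{key}(iii). By dimension, it identifies the algebra $H^0(\End(E))$ with the algebra of $r\times r$ matrices. The matrix units $e_{ij}$ then give a splitting $E=\bigoplus_{i=1}^r e_{ii}E$ and isomorphisms $e_{ij}\colon e_{jj}E\to e_{ii}E$. We take $M=e_{11}E$.
\end{proof}

It remains to recall what H-nflatness means \cite{BG,BLL}. For $0<s<r$, let $p\colon\operatorname{Gr}_s(E)\to X$ be the Grassmann bundle of rank $s$ quotients, with universal sequence $0\to S\to p^*E\to Q\to0$. The \emph{Higgs Grassmannian} $\mathfrak{Gr}_s$ is the zero scheme of the morphism $S\to Q\otimes p^*\Omega^1_X$ induced by $\phi$; write $\mathfrak Q_s$ for the restriction of $Q$ to it. One says, recursively in the rank, that $(E,\phi)$ is \emph{H-nef} if $\det E$ is nef and all the $\mathfrak Q_s$, with their induced Higgs fields, are H-nef. It is \emph{H-nflat} if it is H-nef together with its dual. All we need from this is that, for an H-nflat bundle, $\det E$ is numerically trivial and each $\det\mathfrak Q_s$ is nef.

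\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is contained in Theorem \ref{structure}.

For (ii), let $(E,\phi)$ be H-nflat, and let $F\subset f^*E$ be a nonzero invariant subsheaf. We claim that $\deg F\le0=\deg f^*E$. Saturating $F$ preserves invariance and does not lower the degree, so we may assume that $f^*E/F$ is locally free, of rank $s$ with $0<s<r$. As $F$ is invariant, the morphism classifying this quotient factors as $g\colon C\to\mathfrak{Gr}_s$, and
$$-\deg F=\deg(f^*E/F)=\deg g^*\mathfrak Q_s\ge0.$$
Thus $(E,\phi)$ is weakly curve semistable, and Theorem \ref{structure} gives $E\simeq M^{\oplus r}$, with $M$ numerically trivial. By \eqref{RR}, either $M$ or $M^\vee$ has a nonzero section, and its divisor of zeros has degree $0$. So $M\simeq\Ol_X$ and $E$ is trivial.
\end{proof}

\begin{cor}
Let $q\colon X\to Y$ be a finite \'etale cover, with $X$ a projective K3 surface; for instance, $Y$ may be any Enriques surface. Every curve semistable Higgs bundle $(E,\phi)$ on $Y$ has $\phi=0$ and $\Delta(E)=0$.
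\end{cor}

\begin{proof}
The pullback to $X$ is curve semistable, so $q^*\phi=0$ and $\deg q\cdot\Delta(E)=\Delta(q^*E)=0$.
\end{proof}

The further varieties listed at the end of \cite{BLL}, which fibre over a K3 surface, are deduced there from Theorem \ref{main} by means of \cite[Proposition 3.13]{BLG}; that deduction is unchanged.

\begin{rem}
The morphism $\theta$ also gives a quick proof of the low rank vanishing theorem \cite[Theorem 3.4]{BLL}, which was not needed above. Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ with $T_X$ stable of degree zero, and let $(E,\phi)$ be a semistable torsion-free Higgs sheaf of rank $r$ with $\phi\ne0$. In this remark only, we use, as \cite{BLL} does, that the tensor product of two semistable sheaves is semistable modulo torsion (a consequence of \cite{BS}).

If $F\subset E$ is the maximal destabilizing subsheaf, then $F\otimes T_X$ is semistable of slope $\mu(F)$, so it maps to zero in $E/F$. Hence $F$ is a Higgs subsheaf, and $F=E$; this step is from \cite{BLG}. So $\End(E)$ is semistable of degree zero, and the stability of $T_X$ makes $\theta$ injective. Stability also gives $H^0(\Omega^1_X)=0$, so the $\phi_t$ are traceless. At a general point, the $\phi_t$ and the identity therefore span an $(n+1)$-dimensional space of commuting $r\times r$ matrices. By Schur's theorem \cite{Sch} such a space has dimension at most $\lfloor r^2/4\rfloor+1$. Thus $n\le\lfloor r^2/4\rfloor$, which excludes $r=2$, and excludes $r=3$ when $n\ge3$.
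\end{rem}

\bigskip
\end{document}
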